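# Almost all simplicial 4-polytopes are asymmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a way of breaking a combinatorial symmetry of a convex polytope so that the damage can be located and repaired afterwards. An automorphism that moves many vertices yields many bistellar flips that can be performed independently within the class of polytopes. The broken automorphism then reveals which of them were performed.

We apply this to the question of whether almost all polytopes are asymmetric, which was answered for dimension three in the 1980s. In every fixed dimension $d\ge4$, almost no simplicial $d$-polytope with $n$ vertices has an automorphism moving more than polylogarithmically many vertices.

In dimension four we exclude the remaining automorphisms as well: only an $\exp(-n^{\Omega(1)})$ fraction of the combinatorial types has a non-trivial automorphism. The method also shows that almost all simple order types are asymmetric in every dimension $d\ge2$.

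## 1 Introduction.

A polytope is *asymmetric* if the identity is the only automorphism of its face lattice. The question of whether almost all polytopes are asymmetric arises as soon as one tries to count them. The available methods count rooted or labeled polytopes, and passing to combinatorial types requires control over automorphisms. For simplicial 3-polytopes the question was settled by Tutte [18]. To our knowledge it has been open in every dimension $d\ge4$.

Three tools are lost in these dimensions. The number of polytopes is not known even to within an exponential factor. Polytopality has no local description, so replacing a piece of the boundary complex may leave the class. Finally, a combinatorial automorphism need not come from a symmetry of any realization, so one cannot simply argue that a symmetric polytope has fewer free coordinates.

In this paper we show that almost all simplicial 4-polytopes with $n$ vertices are asymmetric (Corollary 6). Polytopes are counted up to combinatorial equivalence, and the exceptions form an $\exp(-n^{\Omega(1)})$ fraction.

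The first part of the proof works in every dimension $d\ge4$ (Sections 2–4). Given a polytope with an automorphism $g$, we deform a realization until many flips, none of them invariant under $g$, are about to happen simultaneously. Every subset of these flips gives a polytope. We then design a procedure that recovers the original polytope and the subset from the unlabeled result, using far less advice than it takes to name the subset. Thus polytopes for which $g$ moves many vertices are greatly outnumbered. This argument needs no estimate for the number of polytopes. A simpler version applies to order types (Section 5).

The second part deals with automorphisms that move few vertices (Section 6). In dimension four the fixed vertices span a planar complex, which leaves few possibilities for the polytope. We have no substitute for this step when $d\ge5$. In those dimensions our result falls short of asymmetry, since automorphisms moving only polylogarithmically many vertices are not excluded.

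### 1.1 Related work:

*(Dimension three)* After Tutte's result on simplicial polyhedra [18], the general three-dimensional case was treated by Richmond and Wormald [14] and by Bender and Wormald [3]. Richmond and Wormald [15] later proved asymmetry for many classes of maps by altering copies of a fixed submap. The idea of outnumbering symmetric objects by local alterations is taken from there. For polytopes of higher dimension, both the existence of the alterations and the way to undo them need different arguments.

*(Higher dimensions)* Goodman and Pollack [9] and Alon [1] bounded the number of labeled $d$-polytopes with $n$ vertices by counting sign patterns of polynomials, which gives the bound $(n!)^{d^2+o(1)}$. We use their approach in Section 6. Padrol, Philippe, and Santos [13], building on Padrol [12], constructed $(n!)^{d-2-o(1)}$ labeled simplicial $d$-polytopes. Every 3-polytope has a realization displaying all its automorphisms [11], but Bokowski, Ewald, and Kleinschmidt [4] showed that this fails for simplicial 4-polytopes.

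*(Order types)* Goaoc and Welzl [7] classified the symmetry groups of planar order types and deduced that each has between $(n-1)!$ and $n!$ labelings. They showed that a random labeled simple order type has on average $4-8/(n^2-n+2)$ extreme points. For unlabeled order types, where symmetries interfere, they obtained $4+O(n^{-1/2+\varepsilon})$. The fact that an isomorphism of order types is determined by a few points underlies the algorithms of Goodman and Pollack [8] and of Aloupis et al. [2].

## 2 Independent flips from moved vertices.

We fix the dimension $d$, on which all constants may depend. Except in Section 5 we assume $d\ge4$. Let $u_d(n)$ be the number of combinatorial types of simplicial $d$-polytopes with $n$ vertices. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$.

Let $V$ be a set of $n$ labels. By a *polytope* $P$ we mean the set of facets of a simplicial $d$-polytope whose vertices are labeled by distinct elements of $V$. Each facet is regarded as a $d$-subset of $V$. We call $P$ *spanning* if every label is used.

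A *ridge* is a $(d-1)$-subset of a facet. Every ridge $R$ lies in exactly two facets $R+z$ and $R+z'$, and we call $z$ and $z'$ its *apexes*. Any two facets are connected by a sequence of steps across ridges. Hence an automorphism is determined by its restriction to one facet, and $|\mathrm{Aut}(P)|\le n^d$.

A *flip* of a spanning polytope $P$ is a $(d+1)$-set $\sigma$ with a partition into non-empty parts $A$ and $B$ such that

- the sets $\sigma-b$ with $b\in B$, called the *old facets*, belong to $P$, and
- no facet of $P$ contains $B$.

In particular $|B|\ge2$. The sets $\sigma-a$ with $a\in A$ are the *new facets*, and the sets $\sigma-a-b$ with $a\in A$ and $b\in B$ are the *boundary ridges*. For a set $X$ of flips, $P^X$ is obtained from $P$ by replacing their old facets with their new facets.

A family of flips is *independent* if the following conditions hold. Its members have distinct underlying sets, and no two of them share an old or a new facet. For every subfamily $X$, the set $P^X$ is a polytope, and its unused labels are exactly the labels $a$ for which some flip in $X$ has $A=\{a\}$.

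To construct flips we use homogeneous coordinates. A *configuration* is a family $(p_v)_{v\in V}$ of vectors spanning $\mathbb R^{d+1}$ such that any $d$ of them are linearly independent and some linear functional is positive on all of them. A *facet* of the configuration is the set of all labels lying on a facet of the cone that it generates. A $(d+1)$-set is *degenerate* if its determinant vanishes. If all facets have $d$ labels, they form a polytope.

Suppose every facet has $d$ or $d+1$ labels. A facet $\sigma$ with $d+1$ labels has a linear dependence, unique up to scaling. Its coefficients are non-zero, and their signs split $\sigma$ into two non-empty *parts*. We use the following standard fact.

> **(P)** Under a sufficiently small perturbation, facets with $d$ labels persist. A facet $\sigma$ with $d+1$ labels persists if it remains degenerate. Otherwise it is replaced by the sets $\sigma-v$, where $v$ ranges over one of its parts, and the two signs of $\det\sigma$ give the two parts. No other facets appear.

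Indeed, all non-zero determinants keep their signs. By Cramer's rule, whether $\sigma-v$ becomes a facet is decided by the sign of the product of $\det\sigma$ and the coefficient of $v$.

**Lemma 1.** *Let $n\ge d+3$, and let $g$ be an automorphism of a spanning polytope $P$ that moves at least $s$ vertices. Then $P$ has an independent family of at least $s/(d+1)^2$ flips $\sigma$, each satisfying $g(\sigma)\ne\sigma$ as sets.*

*Proof.* We construct sets $\sigma_1,\sigma_2,\dots$, labels $x_1,x_2,\dots$, and a configuration such that the following holds after $j$ steps.

1. The degenerate sets are exactly $\sigma_1,\dots,\sigma_j$, and each of them is a facet.
2. The parts $A_i,B_i$ of $\sigma_i$ can be named so that $P$ consists of the facets with $d$ labels together with the sets $\sigma_i-b$ for $i\le j$ and $b\in B_i$.
3. We have $x_i\in\sigma_i$ and $g(x_i)\notin\sigma_i$, and $x_i\notin\sigma_h$ for $h<i$.

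For $j=0$ we take a realization of $P$ in general position.

*(The next step)* Suppose $j(d+1)^2<s$. For each $i\le j$ we exclude the labels in $\sigma_i$ and the apexes of all ridges of $P$ contained in $\sigma_i$. These are at most $(d+1)+2\binom{d+1}{2}=(d+1)^2$ labels for each $i$. So we can choose a label $x$ that is moved by $g$ and not excluded.

Let $Q$ be the cone generated by the other vectors. It is full-dimensional, and each of its facets either has $d$ labels or is one of the $\sigma_i$. The vector $p_x$ lies in an open chamber $C$ of the arrangement of facet hyperplanes of $Q$. We say that a vector is *beneath* a facet of $Q$ if it lies strictly on the same side as $Q$, and *beyond* it if it lies strictly on the other side.

By the beneath-beyond theorem [10, Section 5.2], the facets of the configuration are

- the facets of $Q$ that $p_x$ is beneath, and
- the sets $R+x$, where $R$ is a ridge of $Q$ such that $p_x$ is beneath one of the two facets at $R$ and beyond the other.

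They therefore do not change while $p_x$ moves in $C$. Every label lies in a facet. It follows that $C$ is beyond at least one facet of $Q$. It also follows that the facets which $C$ is beneath cover $V-x$, so there are at least two of them.

The closure of $C$ contains no line, so the hyperplanes of its walls intersect only in the origin. Choose a wall whose hyperplane $H$ does not contain $p_{g(x)}$. Let $W$ be the facet of $Q$ in $H$, so that $g(x)\notin W$. Let $q$ be a point in the relative interior of this wall.

*Claim.* The facet $W$ has $d$ labels.

*Proof of the claim.* Otherwise $W=\sigma_i$ for some $i$, and $C$ is beneath $W$. Then $q$ is beyond some other facet of $Q$, so it lies outside the cone of $W$. Within $H$ it is therefore separated from this cone by the span of a ridge $R\subseteq W$. Thus $q$, and with it $C$, is beyond the second facet of $Q$ at $R$. Hence $R+x$ is a facet of the configuration and belongs to $P$. But then $x$ was excluded. ⌟

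We may choose $q$ outside every hyperplane other than $H$ that is spanned by $d$ vectors of $Q$. Now move $p_x$ to $q$. Any $d$ vectors remain independent. Since $q$ is still beneath some facet of $Q$, a small perturbation of the functional of that facet is positive on all vectors. So we have a configuration.

Its only new degenerate set is $\sigma_{j+1}=W+x$, which is a facet. Moving $q$ slightly back into $C$ restores the previous facets, so Property 2 follows from (P). Property 3 holds with $x_{j+1}=x$.

*(Independence)* We obtain $L\ge s/(d+1)^2$ sets. The determinant of $\sigma_i$ is a non-zero linear function of $p_{x_i}$ and does not involve $p_{x_h}$ for $h>i$. By adjusting $p_{x_1},\dots,p_{x_L}$ in this order, we can therefore give the $L$ determinants arbitrary signs with an arbitrarily small perturbation. By (P), every $P^X$ is a polytope.

The old and new facets of $\sigma_i$ span the hyperplane of $\sigma_i$, so they are not shared with another flip. The cones of $A_i$ and of $B_i$ both meet the relative interior of the cone of $\sigma_i$. Hence no other facet of the configuration contains $A_i$ or $B_i$. This shows that no facet of $P$ contains $B_i$. It also shows that if $A_i=\{a\}$, then $a$ disappears when the flip is performed. In all other cases, each label of $\sigma_i$ lies in a new facet. ∎

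## 3 Detecting a flip at a ridge

For a set $E$ of $d-2$ labels, let $\deg_P(E)$ be the number of facets of $P$ containing $E$. Performing a flip $\sigma=A\cup B$ changes this number by

$$
c_\sigma(E)=\begin{cases}|A\setminus E|-|B\setminus E|&\text{if }E\subseteq\sigma,\\ 0&\text{otherwise.}\end{cases}
$$

In the first case $\sigma\setminus E$ has three elements, so $c_\sigma(E)$ is odd. Thus $c_\sigma(E)\ne0$ if and only if $E\subseteq\sigma$.

We will compare a flip with its preimage under an automorphism. The two may overlap, and some of their effects may then agree. The next lemma shows that a difference is nevertheless visible on every ridge through which the affected region can be entered.

**Lemma 2.** *Let $\sigma=A\cup B$ and $\tau=A'\cup B'$ be flips of $P$ with different underlying sets, and let $D$ be the union of their sets of old facets. Let $R$ be a ridge with facets $F\notin D$ and $F'\in D$. Then*

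1. *$R$ is a boundary ridge of $\sigma$ or of $\tau$, and*
2. *at least two $(d-2)$-subsets $E$ of $R$ satisfy $c_\sigma(E)\ne c_\tau(E)$.*

*Proof.* Suppose $R\subseteq\sigma$. The two labels of $\sigma\setminus R$ are not both in $A$, since $R$ does not contain $B$. They are not both in $B$, since both facets at $R$ would then be old. Hence $R$ is a boundary ridge of $\sigma$, and the old facet of $\sigma$ containing it must be $F'$. The same holds for $\tau$ if $R\subseteq\tau$. Since $F'\in D$, one of the two inclusions holds, which proves the first part. By symmetry we assume $R\subseteq\sigma$.

(Case 1: $R\not\subseteq\tau$.) Choose $r\in R\setminus\tau$. There are $d-2\ge2$ sets $E\subseteq R$ of size $d-2$ that contain $r$. Each has $c_\tau(E)=0\ne c_\sigma(E)$.

(Case 2: $R\subseteq\tau$.) Now $F'=R+a$ with $a\in A\cap A'$. Moreover $\sigma=F'+b$ and $\tau=F'+b'$, where $b\in B$, $b'\in B'$, and $b\ne b'$. The sets $B-b$ and $B'-b'$ are non-empty subsets of $R$. They are disjoint, because for a common element $w$ the ridge $F'-w$ would lie in the three facets $F'$, $\sigma-w$, and $\tau-w$.

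For $w\in B-b$ we thus have $w\in A'$, which gives $c_\sigma(R-w)=-1$ and $c_\tau(R-w)=1$. For $w\in B'-b'$ the signs are reversed. This yields two sets as required. ∎

## 4 Recovering a polytope from a broken automorphism

We now combine the two lemmas. The recovery procedure walks through a flipped polytope at two places simultaneously, which correspond to each other under the original automorphism. It needs help only where the degrees at the two places disagree.

**Theorem 3.** *For every $d\ge4$ there are constants $c,C>0$ such that, for all $n$ and $s$, at most*

$$
n^C\exp(-s^c)\,u_d(n)
$$

*types of simplicial $d$-polytopes with $n$ vertices have an automorphism moving at least $s$ vertices.*

*Proof.* By increasing $C$ we may assume that $s$, and hence $n$, is large. Let $r$ be the number of types in question. For each of them fix a spanning representative $P$, an automorphism $g$ moving at least $s$ vertices, and a family of flips as in Lemma 1.

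*(Selecting the flips)* For each flip $\sigma$ of the family, $g^{-1}(\sigma)$ is a flip of $P$ with a different underlying set. Put $U_\sigma=\sigma\cup g^{-1}(\sigma)$, and let $D_\sigma$ consist of the old facets of these two flips. We have $|U_\sigma|\le2d+2$, and only boundedly many flips have the same set $U_\sigma$.

By the sunflower lemma [6], among more than $k!(\ell-1)^k$ sets of size $k$ there are $\ell$ whose pairwise intersections are all equal. We can therefore pass to a subfamily of $\ell=\Theta(s^{1/(2d+2)})$ flips for which there is a set $K$ with

$$
U_\sigma\cap U_{\sigma'}=K\qquad\text{whenever }\sigma\ne\sigma'.
$$

We use the same $\ell$ for all types and set $m=\lfloor\ell^{1/5}\rfloor$. Let $X$ be any set of $m$ flips from the subfamily.

For $Y\subseteq X$ and a $(d-2)$-set $E$ define

$$
\mu_Y(E)=\deg_{P^Y}(E)-\deg_{P^Y}(g(E)).
$$

Since $g$ is an automorphism of $P$ and the flips are independent,

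$$
\mu_Y(E)=\sum_{\sigma\in Y}\bigl(c_\sigma(E)-c_{g^{-1}(\sigma)}(E)\bigr).\tag{1}
$$

Call $E$ *marked* for $Y$ if $E\subseteq K$ or $\mu_Y(E)\ne0$. Call a $(d-1)$-set *suspicious* for $Y$ if it contains two marked sets. Whether a set $R$ is suspicious can be decided from $P^Y$, $K$, and the restriction of $g$ to $R$.

*Claim 1.* For each $Y$ there are $O(m^2)$ suspicious sets.

*Proof of the claim.* By (1), every marked set lies in $U_\sigma$ for some $\sigma\in X$, so there are $O(m)$ marked sets. A suspicious set is the union of two of them. ⌟

*Claim 2.* Let $\sigma\in Y$, and let $R$ be a ridge of $P$ with exactly one of its facets in $D_\sigma$. Then $R$ is suspicious for $Y$. Given $P^Y$, $R$, and $g(R)$, there are $O(m)$ possibilities for the flip $\sigma$.

*Proof of the claim.* By Lemma 2, the term of $\sigma$ in (1) is non-zero for two sets $E\subseteq R\subseteq U_\sigma$. If such a set lies in $K$, it is marked. Otherwise it lies in no other $U_{\sigma'}$, all other terms vanish, and it is again marked.

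Also by Lemma 2, one of $R$ and $g(R)$ is a boundary ridge of $\sigma=A\cup B$. One of the two facets of $P^Y$ at this ridge is a new facet $\sigma-a$. If $A=\{a\}$, then $a$ is one of at most $m$ unused labels. Otherwise $a$ lies in another new facet, which is one of the $d$ facets adjacent to $\sigma-a$. Including the choice of the partition, there are at most $4(m+d)2^{d+1}$ possibilities. ⌟

*(Description of the procedure)* The polytope $P$ has at least $n/d$ facets, so it has a facet $F_0$ outside all $D_\sigma$ with $\sigma\in X$. The following procedure starts there.

> **Algorithm 1** Recovering a polytope from its flipped version
>
> **Input:** $P^X$, $K$, $F_0$, the restriction of $g$ to $F_0$, and advice.
>
> **Output:** $P$, $g$, and $X$.
>
> 1. Set $S\leftarrow P^X$ and declare $F_0$ known.
> 2. While some known facet $F$ has an unprocessed ridge $R$, take the first such pair in a fixed order and do the following.
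>    - (a) While the advice asks for a correction at $R$, undo in $S$ the flip that it specifies.
>    - (b) Let $R+z$ be the facet of $S$ at $R$ other than $F$. Let $g(R)+z'$ be the facet of $S$ at $g(R)$ other than $g(F)$.
>    - (c) Record $g(z)=z'$, declare $R+z$ known, and declare $R$ processed.
> 3. Return $S$, $g$, and the set of flips that were undone.

*(Correctness)* We choose the advice so as to maintain the following invariant. We have $S=P^Y$ for some $Y\subseteq X$. Every known facet belongs to $P$ and lies outside $\bigcup_{\sigma\in Y}D_\sigma$. The recorded values of $g$ are correct.

Let $F'$ be the second facet of $P$ at the current ridge $R$. As long as $F'\in D_\sigma$ for some $\sigma\in Y$, the advice asks to undo such a flip. After these corrections, none of $F$, $F'$, $g(F)$, and $g(F')$ is an old facet of a flip in $Y$. All four therefore belong to $S$. So Step (b) finds $F'$ and $g(F')$, and the invariant is preserved.

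Eventually every facet of $P$ is known. The invariant then forces $Y=\emptyset$, so the output is correct.

*(Size of the advice)* There are exactly $m$ corrections. By Claim 2, each takes place at a ridge that is suspicious for the current $Y$, and the procedure can recognize such ridges. We specify the ridge by its position among the suspicious ridges examined since the previous correction, or since the start. After a correction the count restarts at the current ridge.

No ridge is counted twice in this period, so Claim 1 leaves $O(m^2)$ positions. Claim 2 leaves $O(m)$ choices for the flip. There are $n^{O(1)}$ choices for $K$, $F_0$, and $g|_{F_0}$. Hence a given polytope equals $P^X$ for at most

$$
n^{O(1)}\bigl(O(m^3)\bigr)^m\tag{2}
$$

pairs $(P,X)$ of the kind considered, including all relabelings of such pairs.

*(Counting)* The polytope $P^X$ has $n-j$ vertices for some $0\le j\le m$. We have

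$$
u_d(n-j)\le n\,d^j\,u_d(n).\tag{3}
$$

To see this, stack $j$ new vertices one after the other, each after the first onto a facet containing its predecessor. The original type is recovered by naming the last vertex and then, at each removal, naming the predecessor among the $d$ neighbors.

Fix a representative on $V$ for each type with between $n-m$ and $n$ vertices. Relabel each of our $r\binom{\ell}{m}$ pairs $(P,X)$ so that $P^X$ becomes a representative. The relabeled pair determines the type of $P$, and it determines $X$ up to the at most $n^d$ automorphisms of $P$. By (2) and (3),

$$
r\binom{\ell}{m}\le n^{O(1)}\bigl(O(m^3)\bigr)^m u_d(n).
$$

Since $\binom{\ell}{m}\ge(\ell/m)^m\ge m^{4m}$, we obtain $r\le n^{O(1)}e^{-m}u_d(n)$ for large $s$. As $m=s^{\Omega(1)}$, the theorem follows. ∎

## 5 Asymmetry of order types

In this section $d\ge2$. A set of $n$ labeled points in general position in $\mathbb R^d$ defines a map $\chi$ that assigns to every $(d+1)$-tuple of distinct labels its orientation $\pm1$. Such a map, taken up to relabeling, is a *simple order type*. A *symmetry* is a permutation $g$ with $\chi\circ g=\varepsilon\chi$ for a sign $\varepsilon$, so reflections are included.

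**Theorem 4.** *For every $d\ge2$, only a $2^{-\Omega(n)}$ fraction of the simple order types of $n$ points in $\mathbb R^d$ has a non-trivial symmetry.*

*Proof.* *(Determining a symmetry)* Let $S$ be a tuple of $d-1$ labels and let $v$ be another label. Rotating a hyperplane about $S$, starting at $v$, linearly orders the remaining labels. Explicitly, $u$ precedes $w$ if and only if

$$
\chi(S,v,u)\,\chi(S,v,w)\,\chi(S,u,w)=1.
$$

A symmetry $g$ maps this order to the order for $(g(S),g(v))$ or to its reverse, according to $\varepsilon$. So $g$ is determined by $\varepsilon$, the images of $S$ and $v$, and the values of $\chi$ on tuples containing $S$ or $g(S)$.

In particular there are at most $2n^d$ symmetries. A symmetry fixing $d+1$ labels has $\varepsilon=1$ and is therefore the identity. Now let $g$ be a non-trivial symmetry of $\chi$. It moves at least $n-d$ labels.

*(Independent sign changes)* We proceed as in Lemma 1, maintaining a configuration whose degenerate sets are exactly $\sigma_1,\dots,\sigma_j$. These satisfy Property 3 but need not be facets. All non-zero determinants have the signs prescribed by $\chi$.

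For each $i$ fix a $(d-1)$-subset of $\sigma_i$ and consider the plane obtained by factoring out its span. In this plane $\sigma_i$ spans a line. At most two labels outside $\bigcup_h\sigma_h$ span a line adjacent to it in the cyclic order of the lines spanned by labels. We exclude these two labels and the labels of $\sigma_i$. We also exclude every label that is avoided by only one facet of the configuration. Such a label is the apex of a pyramid, so there are at most $d+1$ of them.

Choose a moved label $x$ that is not excluded. Let $C$ be its chamber in the arrangement of all hyperplanes spanned by $d$ other vectors. As before, $C$ has a wall whose hyperplane $H$ does not contain $p_{g(x)}$. By the exclusions, $H$ is not the span of any $\sigma_i$, so it contains exactly $d$ of the vectors. Move $p_x$ to a generic point of this wall. It is still beneath a facet of the cone of the other vectors, so we obtain a configuration. It has exactly one new degenerate set, which contains $x$ but not $g(x)$.

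This gives at least $(n-2d-1)/(d+3)$ sets. As in Lemma 1, their signs can be prescribed independently. Joining $\sigma_i$ to $\sigma_h$ when $g(\sigma_i)=\sigma_h$ gives a loopless graph of maximum degree two. We can thus keep a third of the sets so that none is the image of another. For $m=\lfloor n/(32(d+3))\rfloor$ and large $n$, at least $8m$ sets remain.

*(Recovery)* Let $\chi'$ arise from $\chi$ by reversing the signs on a collection $X$ of $m$ remaining sets. Some label lies outside all sets $\sigma\cup g^{-1}(\sigma)$ with $\sigma\in X$. If $S$ contains this label, then $\chi'$ agrees with $\chi$ on all tuples containing $S$ or $g(S)$. So $\chi'$ leaves at most $2n^{2d}$ possibilities for $(g,\varepsilon)$.

The equation $\chi'\circ g=\varepsilon\chi'$ fails exactly on the $2m$ sets $\sigma$ and $g^{-1}(\sigma)$ with $\sigma\in X$. This leaves at most $4^m$ possibilities for $X$, and $X$ determines $\chi$.

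Let $t$ be the number of order types and $r$ the number of those with a non-trivial symmetry. Passing to representatives as in Theorem 3 gives $r\binom{8m}{m}\le n^{O(1)}4^m t$. Hence $r\le n^{O(1)}2^{-m}t$. ∎

It follows that forgetting the labels of a uniformly random labeled order type gives a distribution exponentially close to the uniform one. For example, the average $4-8/(n^2-n+2)$ of Goaoc and Welzl [7] also holds for unlabeled planar order types, up to an error of $2^{-\Omega(n)}$.

## 6 Automorphisms with small support in dimension four

We return to polytopes and use four known results.

- The fixed point set of a simplicial automorphism of prime order of a triangulated 3-sphere is empty or a sphere of dimension at most two (Smith [16]).
- There are $2^{O(n)}$ unlabeled planar graphs with at most $n$ vertices (see [17]).
- Any $N\ge k$ real polynomials of degree at most $\Delta$ in $k$ variables take at most $(4e\Delta N/k)^k$ sign patterns without zeros (Warren [19]).
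- There are at least $(n!)^{2-o(1)}$ labeled simplicial 4-polytopes with $n$ vertices [12, 13]. Thus $u_4(n)\ge n^{(1-o(1))n}$.

**Theorem 5.** *For large $n$, at most $n^{n/3}$ types of simplicial 4-polytopes with $n$ vertices have an automorphism of prime order moving at most $s=\lceil n^{1/100}\rceil$ vertices.*

*Proof.* Let $P$ be such a polytope, let $W$ be the set of fixed vertices, and let $\Gamma$ be the complex of faces of $P$ contained in $W$, including the empty face.

*(The fixed complex)* The complex $\Gamma$ is fixed pointwise, so it embeds in the 2-sphere. Its graph is planar, it has at most $3n$ edges and $2n$ triangles, and every edge lies in at most two triangles of $\Gamma$. A planar graph has $O(n)$ cycles of length three, so there are $2^{O(n)}$ possibilities for $\Gamma$ up to isomorphism. We may therefore fix $W$ and $\Gamma$ with their labels and count the possibilities for $P$.

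Call a vertex of $\Gamma$ *heavy* if it has more than $s^3$ neighbors in $\Gamma$. There are at most $6n/s^3$ heavy vertices. Every ridge of $P$ is a triple $R$ with $R\cap W\in\Gamma$. We call such a triple *special* if $R\cap W$ is empty or consists of one heavy vertex, and *ordinary* otherwise.

*(Special triples)* There are at most $s^3+6n/s$ special triples. For each we record whether it is a ridge and, if so, its two apexes. This gives at most $(n^2+1)^{s^3+6n/s}=2^{o(n)}$ possibilities.

*(Ordinary triples)* There are at most $2n+3ns+ns^2\le6ns^2$ ordinary triples. For each of them put

$$
N(R)=\{z\notin R:(R+z)\cap W\in\Gamma\}.
$$

This set contains at most $s$ moved labels and at most $s^3$ fixed labels, so $|N(R)|\le2s^3$. Take a realization of $P$ in general position in $\mathbb R^4$. We record the orientation of $(R,z,z')$ for every ordinary $R$ and all distinct $z,z'\in N(R)$.

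These are the signs of at most $12ns^8$ polynomials of degree four in $4n$ variables, and the polynomials depend only on $W$ and $\Gamma$. By Warren's bound the number of possible records is at most

$$
(48e\,s^8)^{4n}=2^{O(n)}n^{0.32n}.
$$

*(Reconstruction)* Suppose an ordinary triple $R$ is a ridge. Both of its apexes lie in $N(R)$. They are exactly those $z\in N(R)$ for which all other members of $N(R)$ lie on one side of the hyperplane through $R+z$. Indeed, for any other $z$ this hyperplane separates the two apexes.

The records thus determine the apexes of every ridge, and together with one facet they determine $P$. The total number of possibilities is $2^{O(n)}n^{0.32n}$, which is at most $n^{n/3}$ for large $n$. ∎

The main result follows by combining the bounds for large and for small support.

**Corollary 6.**

1. *Only an $\exp(-n^{\Omega(1)})$ fraction of the combinatorial types of simplicial 4-polytopes with $n$ vertices has a non-trivial automorphism. The same holds for simple 4-polytopes with $n$ facets. In particular, the number of labeled simplicial 4-polytopes is $(1-o(1))\,n!\,u_4(n)$.*
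2. *For every $d\ge4$ there is a constant $a$ such that only an $n^{-\omega(1)}$ fraction of the types of simplicial $d$-polytopes with $n$ vertices has an automorphism moving more than $(\log n)^a$ vertices.*

*Proof.* A polytope that is not asymmetric has an automorphism of prime order. The types for which this automorphism moves more than $\lceil n^{1/100}\rceil$ vertices form an $\exp(-n^{\Omega(1)})$ fraction by Theorem 3. By Theorem 5 and the lower bound on $u_4(n)$, the others form a fraction of at most $n^{-(2/3-o(1))n}$. The statement on simple polytopes follows by duality. The statement on labeled polytopes holds because every type has at most $n!$ labelings, with equality if it is asymmetric.

The second part is Theorem 3 with $s=(\log n)^{2/c}$. ∎

## 7 Discussion and open problems

The main question left open is whether almost all simplicial $d$-polytopes are asymmetric for $d\ge5$. By Corollary 6 it remains to treat automorphisms with very small support, such as the exchange of the two tips of a bipyramid. Their fixed complexes can have dimension three or more, so the count in Section 6 does not apply. One would like to produce flips at fixed vertices instead. However, we do not know how to ensure that these flips are not themselves invariant.

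A second question concerns polytopes that are neither simplicial nor simple. There a vertex may be held in place by many coplanarities, and even a small movement can change an unbounded number of facets.

Finally, the recovery procedure is purely combinatorial, and convexity is needed only to supply the flips. Some triangulated spheres admit no flip other than the insertion of a vertex [5], so Lemma 1 has no evident counterpart for them. Are almost all triangulations of the 3-sphere with $n$ vertices asymmetric?
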